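\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{upperthm}{Theorem~\ref{thm:upper}}
\newtheorem*{lowerthm}{Theorem~\ref{thm:lower}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\per}{\operatorname{per}}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}
\newcommand{\Z}{\mathbb{Z}}

\title{String Matching and Multihead Automata:\\
       Linear Time Takes Exactly Three Heads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We determine how many heads a two-way deterministic finite automaton needs
  for fast string matching. Given a pattern of length $m$ and a text of length
  $n$, the automaton has to point out every occurrence of the pattern with its
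  first head. Two heads can do so in time $O(mn)$, and Galil and Seiferas
  showed in 1983 that string matching is possible in time $O(m+n)$ with six
  heads.

  We prove that three heads suffice for linear time, even if they cannot sense
  each other and one of them is only a counter. We also prove that two heads
  need time $\Omega(mn)$ for $n\geq 2m$, even if they can sense each other and
  the alphabet is binary. So the least number of heads for linear time is
  three, and with two heads the naive algorithm is optimal up to a constant
  factor.
\end{abstract}

\section{Introduction}\label{sec:introduction}
String matching is the problem of finding all occurrences of a word $x$, the
pattern, in a word $y$, the text. It is one of the oldest applications of the
periodicity of words. A fast algorithm has to know something about the periods
of the pattern in order to skip positions of the text, and a basic question is
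how little it can afford to remember.

Multihead finite automata give an exact measure for this. Such an automaton has
a finite control and a fixed number of read-only heads, which move in both
directions on the input $\lend x\#y\rend$. It cannot write, and so the positions
of its heads are its only unbounded memory. It reports an occurrence by entering
a special state while its first head is on the last letter of that occurrence.
We call it a \emph{matcher} if it reports exactly the occurrences of $x$ in $y$.
Let $m=|x|$ and $n=|y|$. The naive algorithm, for example, is a matcher with two
heads. They run over pattern and text until they disagree or the pattern ends,
return together to the beginning of the pattern, and try the next position of
the text. This takes time $O(mn)$.

The linear-time algorithm of Knuth, Morris, and Pratt~\cite{KMP} uses a table
with $m$ entries. Galil and Seiferas reduced the space in several steps
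\cite{GS80,GS81,GS83}, and arrived in 1983 at a linear-time algorithm that runs
on a finite automaton with six heads. Other algorithms with linear time and a
constant number of variables have been found since
\cite{CP,GPR,BGM}, notably the one by Crochemore and Perrin, which rests on
critical factorizations. We are not aware, however, of a published bound below
six on the number of heads. Lower bounds are known for heads that move in one
direction only. Li and Yesha~\cite{LY} showed that two such heads cannot do
string matching, Ger\'eb-Graus and Li~\cite{GL} did so for three, and Jiang and
Li~\cite{JL} for any number of heads that do not sense each other. See
\cite{Galil,Petersen} for related questions and models. These lower bounds do
not apply to two-way heads, where only the time is at issue. The following
problem remains.

\begin{problem}\label{prob}
  What is the least number of heads of a matcher that runs in time $O(m+n)$?
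\end{problem}

We solve it by two theorems. Heads are called \emph{sensing} if the automaton
can tell when two of them are on the same cell.

\begin{theorem}\label{thm:upper}
  Over every finite alphabet there is a matcher with three non-sensing heads
  that runs in time $O(m+n)$. It compares letters for equality only, and it uses
  its third head only as a counter.
\end{theorem}

\begin{theorem}\label{thm:lower}
  Let $M$ be a matcher with two heads, sensing or not, over an alphabet with at
  least two letters. There is a constant $c>0$ such that, for all sufficiently
  large $m$ and all $n\geq 2m$, the automaton $M$ makes more than $cmn$ steps on
  some input with $|x|=m$ and $|y|=n$.
\end{theorem}

The naive algorithm shows that the second bound is tight.

\begin{corollary}\label{cor}
  Over an alphabet with at least two letters, the least number of heads of a
  linear-time matcher is three, both for sensing and for non-sensing heads.
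\end{corollary}

Our algorithm takes two ideas from earlier work. The first, due to Galil and
Seiferas~\cite{GS80,GS83}, is that one may shift by a fixed fraction of the
matched length when the matched word does not begin with a high power. The
second, used in \cite{GS83,CP}, is to cut the pattern in two and to match the
right part first. What we add is a choice of the cut that three non-sensing
heads can compute, and a search that stores no other number about the pattern,
not even its period. The lower bound is a counting argument on periodic
approximations of Toeplitz words~\cite{JK}.

Section~\ref{sec:notations} fixes the model, and Section~\ref{sec:lemmas}
contains the lemmas on words and the counting argument. Both theorems are proved
in Section~\ref{sec:main}. Section~\ref{sec:concl} says what is left open.

\section{Notations}\label{sec:notations}
The letters of a word $w$ are $w[0],\dots,w[|w|-1]$, and $w[i..j)$ is the factor
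$w[i]\cdots w[j-1]$. We use the same notation for two-sided infinite words. A
positive integer $p$ is a \emph{period} of $w$ if $w[i]=w[i+p]$ whenever both
letters exist. The least period is $\per(w)$. A word $v$ \emph{occurs at} $i$ in
$w$ if $w[i..i+|v|)=v$. The difference of two consecutive such positions is a
\emph{gap} of $v$ in $w$. Every gap is a period of $v$, and hence is at least
$\per(v)$.

We call a nonempty word $v$ \emph{tame} if $|v|\leq 3\per(v)$ and no prefix of
$v$ is the fourth power of a nonempty word.

\begin{example}
  The words $b$, $bab$, and $babab$ are tame, whereas $bababab$ and $aaaab$ are
  not. The gaps of $bab$ in $babbabab$ are $3$ and $2$.
\end{example}

A \emph{$k$-head automaton} has a finite set $Q$ of states and $k$ heads on a
read-only tape. The tape holds $\lend x\#y\rend$, where $x$ is nonempty and the
three \emph{markers} $\lend$, $\#$, $\rend$ are not letters. All heads start on
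$\lend$. The state and the $k$ scanned symbols determine whether the automaton
halts and, if it does not, the next state and a move of each head by at most one
cell. No head leaves the tape. If the heads are \emph{sensing}, then the step
may also depend on which heads are on the same cell.

Some states are \emph{reporting}. In such a state the automaton \emph{reports}
the cell under its first head. A \emph{matcher} halts on every input, and the
cells it reports are exactly those cells of $y$ in which an occurrence of $x$
ends. They may be reported in any order and any number of times. We always write
$m=|x|$ and $n=|y|$.

For the lower bound we also let a two-head automaton run on a two-sided infinite
word $W$ without markers. A \emph{free configuration} is a triple
$(q,i,j)\in Q\times\Z\times\Z$. From it the automaton makes the step prescribed
for the state $q$, the letters $W[i]$ and $W[j]$, and heads on different cells,
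even if $i=j$. This defines the \emph{free run} from $(q,i,j)$. Let
$\tau_W(q,i,j)\geq 0$ be the number of steps after which this run is in a
reporting state for the first time, or $\infty$ if that never happens. A free
configuration $\gamma$ is \emph{$t$-approachable} in $W$ if there is a free
configuration $\gamma'$ with $\tau_W(\gamma')=t$ whose run is in $\gamma$ after
$t$ steps.

\section{Preliminary Results}\label{sec:lemmas}
We begin with three standard facts. The first is the periodicity lemma of Fine
and Wilf~\cite{FW}, and the other two are immediate from the definition.

\begin{lemma}\label{lem:per}
  \begin{enumerate}
    \item If $w$ has periods $p$ and $q$ and $|w|\geq p+q$, then $w$ has period
      $\gcd(p,q)$.
    \item If two factors of a word have period $p$ and share at least $p$
      positions, then their union has period $p$.
    \item If $w$ has period $q$, and a factor of $w$ of length at least $q$ has
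      a period $p$ that divides $q$, then $w$ has period $p$.
  \end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:gap}
  If $\pi\leq|v|/2$ is a gap of $v$ in some word, then $\pi=\per(v)$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:per}(1), $\per(v)$ divides $\pi$. The union of the two
  occurrences has period $\pi$, and hence period $\per(v)$ by
  Lemma~\ref{lem:per}(3). So $v$ occurs in this union at $\per(v)$. The two
  occurrences are consecutive, and therefore $\pi=\per(v)$.
\end{proof}

\begin{lemma}\label{lem:run}
  Let $v=x[s..m)$, and let the last occurrence of $v$ before $s$ be at $s-\pi$,
  where $\pi\leq|v|/2$. Let $z\geq-1$ be least such that $x[z+1..m)$ has period
  $\pi$.
  \begin{enumerate}
    \item The occurrences of $v$ after $z$ are at the positions
      $s,s-\pi,s-2\pi,\dots$ that exceed $z$.
    \item If $v$ occurs at a position $j\leq z$, and $j$ is the last such
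      position, then the gap that begins at $j$ exceeds $|v|/2$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The word $x[s-\pi..m)$ has period $\pi$, so $z<s-\pi$. The positions listed in
  (1) are occurrences by periodicity. Conversely, an occurrence after $z$ can be
  shifted by a multiple of $\pi$ into the interval $(s-\pi,s]$, where $s$ is the
  only occurrence.

  Let $j'>z$ be the occurrence following $j$. If $j'-j\leq|v|/2$, then
  $j'-j=\per(v)=\pi$ by Lemma~\ref{lem:gap}. So $x[j..j'+|v|)$ has period $\pi$,
  and it shares at least $|v|$ positions with $x[z+1..m)$. Then $x[j..m)$ has
  period $\pi$, contrary to the choice of $z$.
\end{proof}

The next three lemmas concern tame words.

\begin{lemma}\label{lem:tame}
  Let $v$ be tame, let $w$ have period $\delta$ and length at least $4\delta$,
  and let one of $v$ and $w$ be a prefix of the other. Then $|v|\leq3\delta$,
  and $v$ occurs in $w$ at $0$ and at $\delta$.
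\end{lemma}
\begin{proof}
  We have $|v|<4\delta$, since $v$ does not begin with a fourth power. So $v$ is
  a prefix of $w$, and $|v|\leq3\per(v)\leq3\delta$. Hence
  $\delta+|v|\leq|w|$.
\end{proof}

\begin{lemma}\label{lem:skip}
  Let $v$ be tame, and let the longest common prefix of $v$ and $w[j..|w|)$ have
  length $k<|v|$. Then $v$ does not occur in $w$ at any $j'$ with
  $|j'-j|\leq k/4$.
\end{lemma}
\begin{proof}
  Suppose it does, and let $\delta=|j'-j|$. Then $\delta>0$. The word $v[0..k)$
  occurs at both $j$ and $j'$, so it has period $\delta$. Lemma~\ref{lem:tame}
  gives $|v|\leq3\delta<k$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:grow}
  Let the tame word $v$ be a proper prefix and a suffix of $v'$. Suppose that
  the first gap of $v$ in $v'$ exceeds $|v|/2$ and that no other gap does. Then
  $v'$ is tame and $|v'|>3|v|/2$.
\end{lemma}
\begin{proof}
  Let $g$ be the first gap. We have $|v'|\geq g+|v|>3|v|/2$. Suppose that $v'$
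  is not tame. Then there is a $\delta$ with $3\delta<|v'|$ such that the prefix
  $w$ of $v'$ of length $\min\{4\delta,|v'|\}$ has period $\delta$.

  We have $\delta+|v|\leq|w|$. If $|w|=4\delta$, this follows from
  Lemma~\ref{lem:tame}. If $w=v'$, it follows from $\delta<|v'|/3$ and
  $|v|<2|v'|/3$. So $v$ occurs at $\delta$, and $\delta\geq g>|v|/2$. Now
  $\delta+|v|<3\delta<|v'|$, and so this occurrence is not the last one. The
  next one is at $\delta+g'$ with $g'\leq|v|/2<\delta$. It lies within $w$,
  because $\delta+g'+|v|<4\delta$. Hence $v$ also occurs at $g'$, although
  $0<g'<g$.
\end{proof}

We turn to the words for the lower bound. A \emph{scale} is a sequence
$p_0,p_1,\dots,p_H$ of powers of two with $p_0=1$ and $p_{h+1}\geq4p_h$. For
$0\leq h\leq H$ define a two-sided infinite word $W_h$ over $\{0,1\}$ by
\[
  W_h[i]=\bigl|\{g : 1\leq g\leq h \text{ and } p_g \text{ divides } i\}\bigr|
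  \bmod 2 .
\]
It has period $p_h$. For $g<h$, the words $W_g$ and $W_h$ agree outside the
multiples of $p_{g+1}$. For instance, with $p_1=4$ and $p_2=16$, the word $W_1$
repeats $1000$ and $W_2$ repeats $0000\,1000\,1000\,1000$.

\begin{lemma}\label{lem:prim}
  Let $h\geq1$. If a word of length at least $p_h$ occurs in $W_h$ at $i$ and at
  $j$, then $i\equiv j\pmod{p_h}$.
\end{lemma}
\begin{proof}
  The word $W_h[0..p_h)$ arises from an even power of $W_{h-1}[0..p_{h-1})$ by
  changing one letter. So it contains an odd number of ones, and $p_h/2$ is not
  a period of $W_h$. On the other hand, $W_h$ is invariant under the shift by
  $j-i$, and thus has period $\gcd(j-i,p_h)$. This power of two must be $p_h$.
\end{proof}

The following lemma is the core of the lower bound. It limits the number of ways
in which an automaton can come from afar to report a typical position. The point
is that the bound grows more slowly than $H$ and does not depend on the scale.

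\begin{lemma}\label{lem:count}
  Consider a two-head automaton with $S$ states and a scale with $H=L^2$, where
  $L\geq16$ is an integer. Let $P=p_H$. For $e,\varphi\in\Z$ let $a_e(\varphi)$
  be the number of pairs $(q,d)\in Q\times\Z$ with $8<|d|\leq2P$ such that
  $(q,\varphi,\varphi+e+d)$ is $t$-approachable in $W_H$ for all integers $t$
  with $0\leq t<|d|/4$. Then, for every $e$,
  \[
    \frac1P\sum_{\varphi=0}^{P-1}a_e(\varphi)\leq900\,SL .
  \]
\end{lemma}
\begin{proof}
  Write $\tau_g$ for $\tau_{W_g}$, and let $r$ range over $1,2,4,\dots$. Let
  $N_r$ be the number of triples $(q,\varphi,d)$ counted in the sum for which
  $8r<|d|\leq16r$. Put
  \[
    X_r=\{(q,i,j) : 0\leq i<P,\ |j-i-e|\leq20r,\ r<\tau_H(q,i,j)\leq2r\}.
  \]
  For each of the $N_r$ triples and each $t$ with $r<t\leq2r$, choose a free
  configuration that witnesses $t$-approachability. The distance of the heads
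  changes by at most $4r$ in $t$ steps. So the chosen configuration lies in
  $X_r$ after both heads are translated by the same multiple of $P$. The
  automaton is deterministic, and therefore this element of $X_r$ determines $t$
  and the triple. Hence
  \begin{equation}\label{eq:inj}
    rN_r\leq|X_r| .
  \end{equation}

  We estimate $|X_r|$ by the densities
  \[
    F_g(r)=p_g^{-2}\,
      \bigl|\{(q,i,j) : 0\leq i,j<p_g,\ r<\tau_g(q,i,j)\leq2r\}\bigr| .
  \]
  The intervals $(r,2r]$ are disjoint, and so
  \begin{equation}\label{eq:mass}
    \sum_r F_H(r)\leq S .
  \end{equation}

  Fix $r$, and let $g\leq H$ be the largest index with $p_g\leq Lr$. If $g<H$,
  call an integer \emph{exposed} if it is within distance $2r$ of a multiple of
  $p_{g+1}$, and let $\theta_r=5r/p_{g+1}$. If $g=H$, let no integer be exposed,
  and let $\theta_r=0$. Among $P$ consecutive integers at most $\theta_rP$ are
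  exposed. If neither $i$ nor $j$ is exposed, then the free runs from $(q,i,j)$
  on $W_g$ and on $W_H$ agree for $2r$ steps.

  For $g<H$, the proportion of exposed integers in a residue class modulo $p_g$
  is at most $(4r+p_g)/p_{g+1}\leq4/L+1/4\leq1/2$. So in each pair of residue
  classes at least a quarter of the pairs $(i,j)$ have no exposed member. This
  gives $F_g(r)\leq4F_H(r)$, which also holds for $g=H$.

  Consider the elements of $X_r$ in which neither $i$ nor $j$ is exposed. They
  satisfy $r<\tau_g(q,i,j)\leq2r$. The values of $i$ meet each class modulo
  $p_g$ exactly $P/p_g$ times. For a fixed $i$, the values of $j$ meet each
  class at most $40r/p_g+1$ times. So the number of these elements is at most
  \[
    P(40r+p_g)F_g(r)\leq4(40+L)\,rPF_H(r).
  \]
  For the other elements of $X_r$ there are $S$ choices of $q$, at most $41r$
  choices of $j-i$, and then at most $2\theta_rP$ choices of $i$. With
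  \eqref{eq:inj} we obtain
  \[
    N_r/P\leq4(40+L)F_H(r)+82\,S\theta_r .
  \]
  The powers of two that belong to a given $g<H$ are smaller than $p_{g+1}/L$,
  and their sum is smaller than $2p_{g+1}/L$. Hence
  $\sum_r\theta_r\leq10H/L=10L$. Now \eqref{eq:mass} gives
  \[
    \sum_rN_r/P\leq4(40+L)S+820\,SL\leq900\,SL . \qedhere
  \]
\end{proof}

\section{Main Results}\label{sec:main}
We first construct the matcher with three heads.

\begin{upperthm}
  Over every finite alphabet there is a matcher with three non-sensing heads
  that runs in time $O(m+n)$. It compares letters for equality only, and it uses
  its third head only as a counter.
\end{upperthm}
\begin{proof}
  Call the first head $B$ and the second head $A$. The distance of the third
  head from $\lend$ is the \emph{counter}; it will never exceed $m+1$. We regard
  $\lend$ and $\#$ as the positions $-1$ and $m$ of $x$. Between two operations
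  the counter is zero and $A$ rests on a position $s$ of $x$, the \emph{anchor}.
  The head $A$ can leave the anchor and find it again by recording the distance
  in the counter.

  \medskip\noindent\textbf{Basic operations.}
  In a \emph{probe}, $A$ and $B$ move to the right as long as they scan equal
  letters, and the counter records the number $k$ of these steps. The probe
  \emph{succeeds} if $A$ reaches $\#$, that is, if $k=m-s$. Then both heads
  return while the counter is emptied. On the way back we can displace $B$ by
  $\lfloor k/4\rfloor+1$ cells in either direction, by doubling or omitting
  every fourth move and adding one more. All this takes time $O(k+1)$.

  Suppose that $v=x[s..m)$ is tame and that $B$ is on a position $j_0\leq s$ of
  $x$. A \emph{search} to the left, or to the right, repeats the probe with this
  displacement until it succeeds or $B$ reaches $\lend$. By
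  Lemma~\ref{lem:skip}, it finds the nearest occurrence of $v$ in that
  direction, $j_0$ included, if there is one. It takes time $O(|j-j_0|+|v|)$ if
  this occurrence is at $j$, and time $O(m)$ in any case.

  Let $B$ be on a position $j\leq s$ of $x$. Two more operations take time
  $O(m-j)$. To \emph{move the anchor to $j$}, send $A$ to $\#$, send $B$ to $\#$
  while counting its steps, and move both heads back by this number. To
  \emph{test whether $s-j\leq(m-s)/2$}, let $B$ advance at every second tick of
  a clock and $A$ at every third tick, until one of them reaches $\#$. The
  inequality is equivalent to $2(m-j)\leq3(m-s)$, so it holds if and only if $B$
  arrives no later than $A$. The counter records the moves of $A$, and the
  finite control keeps the time modulo $6$. So these moves can be undone.

  \medskip\noindent\textbf{Preprocessing.}
  We proceed in stages. At the beginning of a stage both $A$ and $B$ are on the
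  anchor $s$, and $v=x[s..m)$ is tame. Initially $s=m-1$. A stage consists of
  the following steps.
  \begin{enumerate}
    \item Search to the left from $s-1$. If no occurrence of $v$ is found, stop.
      Otherwise let $s-\pi$ be the position found.
    \item If $\pi>|v|/2$, move the anchor to $s-\pi$ and begin a new stage.
    \item Otherwise move $A$ and $B$ to the left as long as they scan equal
      letters, and return $A$ alone. Now $B$ is on the position $z$ of
      Lemma~\ref{lem:run}. If $z=-1$, stop.
    \item Search to the left from $z$. If no occurrence of $v$ is found, stop.
      Otherwise move the anchor to the position found and begin a new stage.
  \end{enumerate}
  Whenever the anchor is moved, the new suffix $v'$ satisfies the hypothesis of
  Lemma~\ref{lem:grow}. This is clear in step~2, and it follows from
  Lemma~\ref{lem:run} in step~4. So $v'$ is tame and $|v'|>3|v|/2$. Such a stage
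  takes time $O(|v'|)$, and the last stage takes time $O(m)$. The total is
  $O(m)$.

  Let $v$ now be the tame suffix of the last stage. We distinguish two cases
  according to the step in which the preprocessing stopped. In both of them the
  automaton examines increasing \emph{alignments} $b$, that is, candidates for
  an occurrence of $x$ in $y$, beginning with $b=0$. The alignment $b$ is
  represented by $B$ being on position $b+s$ of $y$. To set this up, send $B$ to
  position $0$ of $y$, send $A$ to position $0$ of $x$ while counting, and move
  both heads to the right until the counter is empty. The automaton halts when
  $B$ would have to pass $\rend$, since no occurrence can remain then.

  \medskip\noindent\textbf{Case 1:} The preprocessing stopped in step~1 or in
  step~4. Before turning to the text, search to the right from position $0$ of
  $x$, and move the anchor to the position found. So $s$ is now the first
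  occurrence of $v$ in $x$. By Lemma~\ref{lem:run} we have the following.
  \begin{itemize}
    \item[$(\ast)$] If $v$ occurs in $x$ more than once, then all its gaps are
      equal to $\pi$, and $\pi$ is a period of $x[s..m)$ but not of $x$.
  \end{itemize}

  Let a probe at the alignment $b$ have length $k$, and suppose that $x$ occurs
  in $y$ at $b+\delta$, where $\delta\geq1$. We claim that
  \begin{equation}\label{eq:shift}
    \delta>k/4, \qquad\text{and}\qquad \delta>m/5 \ \text{ if } k=m-s .
  \end{equation}
  Indeed, $x[i]=y[b+i]=x[i-\delta]$ whenever $s\leq i<s+k$ and $i\geq\delta$.
  Hence
  \begin{equation}\label{eq:period}
    x[\max\{0,s-\delta\}..s+k) \text{ has period } \delta .
  \end{equation}
  If $k\geq|v|$, this implies $\delta>s$, for otherwise $v$ would occur at
  $s-\delta$.

  Assume $\delta\leq k/4$. Lemma~\ref{lem:tame}, applied to $x[s..s+k)$, shows
  that $k\geq|v|$ and that $v$ occurs at $s+\delta$. So $\delta>s$, and $\pi$
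  divides $\delta$ by $(\ast)$. Now $x[0..s+k)$ has period $\delta$ by
  \eqref{eq:period}, and so has $x[s..m)$. These factors share $k\geq\delta$
  positions. By parts (2) and (3) of Lemma~\ref{lem:per}, the word $x$ has
  period $\delta$ and then period $\pi$, contrary to $(\ast)$. Thus
  $\delta>k/4$. If $k=m-s$, then $4\delta>m-s$ and $\delta>s$, so $5\delta>m$.
  This proves \eqref{eq:shift}.

  The automaton repeats the following round. It makes a probe. If the probe
  fails, it increases $b$ by $\lfloor k/4\rfloor+1$. If the probe succeeds, it
  compares $x[0..s)$ with $y[b..b+s)$, reports position $b+m-1$ if they are
  equal, and increases $b$ by $\lfloor m/5\rfloor+1$. For this last shift it
  keeps $s$ in the counter while $A$ sweeps over $x$ and $B$ advances at every
  fifth step. By \eqref{eq:shift} no occurrence is missed. The time of a round
  is at most proportional to its shift, which is at most $m+1$. So the total is
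  $O(m+n)$.

  \medskip\noindent\textbf{Case 2:} The preprocessing stopped in step~3. We keep
  the anchor $s=m-|v|$. The word $x$ has period $\pi$, and $\pi=\per(v)$ by
  Lemma~\ref{lem:gap}. Since $v$ is tame and occurs at $s-\pi$, we have
  \begin{equation}\label{eq:sizes}
    2\pi\leq|v|\leq3\pi \qquad\text{and}\qquad m\geq|v|+\pi\geq3\pi .
  \end{equation}
  Let $\ell=\min\{m,2|v|\}$, so that $\ell\geq|v|+\pi$. Call an alignment $b$ a
  \emph{hit} if $v$ occurs in $y$ at $b+s$. The automaton keeps a flag, which is
  initially off. In each round it makes a probe and then applies the first rule
  that fits.
  \begin{enumerate}
    \item[(a)] If the probe fails, increase $b$ by $\lfloor k/4\rfloor+1$.
    \item[(b)] If the flag is on and $x[m-\ell..m)=y[b+m-\ell..b+m)$, report
      position $b+m-1$ and increase $b$ by $1$.
    \item[(c)] Otherwise compare $x$ with $y[b..b+m)$ from right to left. If
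      they are equal, report position $b+m-1$, turn the flag on, and increase
      $b$ by $1$. If not, let $z$ be the position in $y$ of the rightmost
      mismatch, turn the flag off, and replace $b$ by $z+1$.
  \end{enumerate}

  The test in (b) takes time $O(|v|)$. Move $A$ and $B$ to the right until $A$
  scans $\#$, so that the counter holds $|v|$. Then move them to the left,
  decreasing the counter at every second step, until it is empty or $A$ is on
  the first letter of $x$. Note any mismatch in the finite control. Undo these
  moves until $A$ scans $\#$ again, and return to the anchor. Rule (c) takes
  time $O(m)$. To reach the alignment $z+1$, leave $B$ on $y[z]$ and let $A$ go
  on to $x[0]$, so that the counter holds $s$. Then move both heads to the right
  until the counter is empty, and move $B$ once more.

  No occurrence of $x$ is skipped. Rule (a) skips no hit, by
  Lemma~\ref{lem:skip}. At a mismatch in (c) we have $z<b+s$, and hence
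  $z+\pi<b+m$ and
  \begin{equation}\label{eq:break}
    y[z]\neq x[z-b]=x[z-b+\pi]=y[z+\pi] .
  \end{equation}
  An occurrence of $x$ at a position from $b$ to $z$ would cover both $z$ and
  $z+\pi$, which is impossible.

  Every report is correct. This needs a proof only for (b). Let $b_0$ be the
  previous hit examined. Since the flag is on, $x$ occurs at $b_0$ by induction,
  and no hit lies strictly between $b_0$ and $b$. Hits are at least $\pi$ apart,
  so $b_0\leq b-\pi$. The factor $y[b+m-\ell..b+m)$ has period $\pi$, ends with
  $v$, and has length at least $|v|+\pi$. So $b-\pi$ is a hit, and
  $b_0=b-\pi$. By Lemma~\ref{lem:per}(2), the factor $y[b_0..b+m)$ has period
  $\pi$. Therefore $x$ occurs at $b$.

  It remains to bound the time. The rounds with rule (a) take time $O(m+n)$
  altogether. There are at most $n/\pi$ hits, and by \eqref{eq:sizes} their
  probes and their tests in (b) take time $O(n)$ altogether. Let
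  $b_1<b_2<\cdots$ be the alignments at which (c) is applied. Let $z_i$ be the
  mismatch found at $b_i$, and put $z_i=b_i-1$ if there is none. Then
  $y[z_i+1..b_i+m)$ has period $\pi$, and $b_{i+1}>z_i$. If a mismatch is found
  at $b_{i+1}$, then $z_{i+1}>z_i$, and \eqref{eq:break} forces
  $z_{i+1}+\pi\geq b_i+m$. In that case
  \[
    b_{i+2}>z_{i+1}\geq b_i+m-\pi\geq b_i+2m/3 .
  \]
  Of two consecutive applications of (c), at least one finds a mismatch. For if
  the first does not, then the flag stays on until the second, which is
  therefore preceded by a failed test in (b). Hence $b_{i+3}\geq b_i+2m/3$
  whenever $b_{i+3}$ exists. So (c) is applied $O(1+n/m)$ times, and the total
  time is $O(m+n)$.
\end{proof}

\begin{example}
  For $x=ababababab$ the stages begin with the suffixes $b$, $bab$, and $babab$.
  The third stage finds $\pi=2$ and $z=-1$, and we are in Case~2 with $s=5$. For
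  $x=bbabababab$ the suffixes are the same, but $z=0$. We are then in Case~1
  with $s=1$.
\end{example}

We now show that the counter cannot be dispensed with. The idea is to run a fast
matcher on factors of each of the words $W_1,\dots,W_H$. These words look alike
around a typical position, but the reports on them must be spaced differently.
So the matcher needs $H$ different ways of reporting that position, and
Lemma~\ref{lem:count} allows only $O(\sqrt H)$.

\begin{lowerthm}
  Let $M$ be a matcher with two heads, sensing or not, over an alphabet with at
  least two letters. There is a constant $c>0$ such that, for all sufficiently
  large $m$ and all $n\geq 2m$, the automaton $M$ makes more than $cmn$ steps on
  some input with $|x|=m$ and $|y|=n$.
\end{lowerthm}
\begin{proof}
  We may assume that the heads are sensing and that $0$ and $1$ are letters. Let
  $M$ have $S$ states, and put $L=40000\,S$ and $H=L^2$. The scale will be
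  chosen below.

  \medskip\noindent\textbf{Inputs and labels.}
  For $1\leq h\leq H$, $\varphi\in\Z$, $m\geq16p_h$, and $n\geq2m$, consider the
  input
  \[
    x=W_h[\varphi-m+1..\varphi+1), \qquad
    y=W_h[\varphi-m+1..\varphi-m+n+1) .
  \]
  We say that it has \emph{level} $h$. The \emph{coordinate} of a cell of $x$ or
  $y$ is the position of $W_h$ from which its letter is taken. We call
  $\varphi-m$, $\varphi$, and $\varphi-m+n$ the three \emph{base points}. By
  Lemma~\ref{lem:prim}, the cells to be reported are the cells of $y$ with the
  coordinates $\varphi,\varphi+p_h,\varphi+2p_h,\dots$.

  A configuration in the computation of $M$ on this input is \emph{central} if
  its state $q$ is reporting and its first head has distance at least $m/2$ from
  $\rend$. Its four \emph{landmarks} are the three markers and the cell of the
  first head. Any two of them are at least $m/2$ apart. We give a central
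  configuration a \emph{label} $(\lambda,q,d)$ as follows.
  \begin{itemize}
    \item If the second head is within distance $p_h$ of a landmark, the
      configuration is \emph{near}. This landmark is unique. Then $\lambda$ says
      which of the four it is, and $d$ is the signed distance from it to the
      second head.
    \item Otherwise the configuration is \emph{far}. Then $\lambda$ takes a
      fifth value, and $d$ is the integer with $p_h<d\leq2p_h$ for which the
      coordinate of the second head is congruent to $\varphi+d$ modulo $p_h$.
  \end{itemize}
  In both cases, if $d\neq0$, the coordinates of the two heads are congruent
  modulo $p_h$ to
  \begin{equation}\label{eq:coord}
    \varphi \quad\text{and}\quad \varphi+e+d
    \qquad\text{for some } e\in E=\{-m,\,0,\,1,\,n-m+1\} .
  \end{equation}
  Here $e=-m$ to the right of $\lend$ or $\#$, $e=1$ to the left of $\#$,
  $e=n-m+1$ to the left of $\rend$, and $e=0$ for the other two values of
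  $\lambda$.

  \medskip\noindent\textbf{Choice of the scale.}
  The \emph{view of radius $R$} of a configuration consists of the state, the
  contents of the $2R+1$ cells centred at each head, and the signed distance of
  the heads if its absolute value is at most $2R$. Cells outside the tape count
  as blank. This view determines the states and the moves of the next $R$ steps.

  Take a near configuration and $R\leq m/8$. The first head sees no marker, and
  the second head sees no marker other than its landmark. If this landmark is a
  marker, then the heads are at least $m/2-p_h>2R$ apart. So we have the
  following.
  \begin{itemize}
    \item[$(\ast\ast)$] For $R\leq m/8$, the view of radius $R$ of a near
      configuration is determined by its label $(\lambda,q,d)$ and by the three
      factors of $W_h$ of radius $R+|d|$ centred at the base points.
  \end{itemize}

  The \emph{delay} of a central configuration is the number of steps until $M$
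  reports a different cell, or $\infty$ if it never does. The configuration is
  \emph{quick} if its delay is at most $m/8$. We claim that the delays of all
  quick near configurations, on all inputs of level $h$, are bounded by an
  integer $R_h\geq1$ that depends only on $M$ and $p_1,\dots,p_h$. To see this,
  divide these configurations into finitely many classes according to their
  labels and the residues of $\varphi$, $m$, and $n$ modulo $p_h$. In a class,
  take a member with the least value of $m$, and let $\rho$ be its delay. Then
  $\rho\leq m/8$ for every member of the class. By $(\ast\ast)$ all members have
  the same view of radius $\rho$, and hence the same delay. This proves the
  claim.

  We can therefore define the scale inductively. Let $p_1=4$. Given
  $p_1,\dots,p_h$ with $h<H$, put $\Delta_h=R_h+3p_h$, and let $p_{h+1}$ be a
  power of two with
  \[
    p_{h+1}\geq18H\Delta_h .
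  \]
  Let $P=p_H$ and $c=1/(64P)$. Fix $m\geq16P$ and $n\geq2m$, and assume that $M$
  makes at most $cmn$ steps on every input with these lengths. We shall derive a
  contradiction.

  Call $\varphi\in\{0,\dots,P-1\}$ \emph{good} if, for every $h$ with
  $1\leq h<H$, no base point is within distance $\Delta_h$ of a multiple of
  $p_{h+1}$. The proportion of values that are not good is at most
  $\sum_{h=1}^{H-1}3(2\Delta_h+1)/p_{h+1}\leq1/2$. Fix a good $\varphi$. Then
  \begin{equation}\label{eq:agree}
    W_h,\dots,W_H \text{ agree within distance $\Delta_h$ of the base points}
    \qquad(1\leq h<H).
  \end{equation}

  \medskip\noindent\textbf{One configuration for each level.}
  On the input of level $h$, at least $\lfloor n/(4P)\rfloor+1\geq n/(8P)+1$ of
  the cells to be reported have distance at least $m/2$ from $\rend$. Consider
  the times at which these cells are reported for the first time. Since $M$
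  makes at most $mn/(64P)$ steps, two of these times differ by at most $m/8$. So
  the computation contains a quick central configuration $\gamma_h$ in which a
  cell is reported for the first time.

  \medskip\noindent\textbf{Claim 1.}
  \emph{The labels of $\gamma_1,\dots,\gamma_H$ are distinct.}

  Suppose that $\gamma_g$ and $\gamma_h$ have the same label $(\lambda,q,d)$,
  where $g<h$. They are not far, since the intervals $(p_g,2p_g]$ and
  $(p_h,2p_h]$ are disjoint. So both are near, and $|d|\leq p_g$. We have
  $R_g<p_h\leq m/8$. By $(\ast\ast)$ and \eqref{eq:agree}, the two
  configurations have the same view of radius $R_g$. The delay of $\gamma_g$ is
  at most $R_g$, and hence so is the delay of $\gamma_h$. Thus, on the input of
  level $h$, the automaton reports two distinct cells at distance at most
  $R_g<p_h$. This is impossible.

  \medskip\noindent\textbf{Claim 2.}
  \emph{If $\gamma_h$ has the label $(\lambda,q,d)$ with $|d|>8$, then $(q,d)$
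  is counted by $a_e(\varphi)$ for some $e\in E$.}

  We have $|d|\leq2p_h\leq2P$. Take $e$ from \eqref{eq:coord}, and let
  $0\leq t<|d|/4$, so that $t<p_h/2$. In $\gamma_h$ the second head has distance
  more than $2t$ from every landmark. Indeed, its distance from the nearest one
  is $|d|$ if $\gamma_h$ is near, and it exceeds $p_h$ if $\gamma_h$ is far.

  Consider the $t$ configurations that precede $\gamma_h$. They exist, because
  the first head has come from $\lend$. In none of them does a head scan a
  marker, and in none of them do the heads meet. Nor is any of them reporting.
  For the first head is at distance less than $p_h$ from the cell reported in
  $\gamma_h$, no other cell in this range may be reported, and this cell has not
  been reported before.

  In terms of coordinates, these $t$ steps are therefore a free run on $W_h$
  that ends in its first reporting state. It remains such a run if each head is
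  translated by its own multiple of $p_h$. So we may assume that it ends in
  $(q,\varphi,\varphi+e+d)$. Then it reads only positions within distance
  $|d|+t+1\leq3p_h$ of the base points. Hence it is also a free run on $W_H$, by
  \eqref{eq:agree} if $h<H$. This shows that $(q,\varphi,\varphi+e+d)$ is
  $t$-approachable in $W_H$, as claimed.

  \medskip
  There are five values of $\lambda$, and so there are at most $85S$ labels with
  $|d|\leq8$. The two claims give
  \[
    H\leq85S+5\sum_{e\in E}a_e(\varphi)
  \]
  for every good $\varphi$. We average over the good values, of which there are
  at least $P/2$, and apply Lemma~\ref{lem:count} to each of the four elements
  of $E$. The result is
  \[
    L^2=H\leq85S+5\cdot4\cdot2\cdot900\,SL<40000\,SL=L^2 ,
  \]
  a contradiction.
\end{proof}

Corollary~\ref{cor} follows from the two theorems, since an automaton with one
head is a special case of an automaton with two.

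In Theorem~\ref{thm:lower} the text may be arbitrarily long compared with the
pattern. So no amount of preprocessing helps: there is no function $f$ for which
a two-head matcher runs in time $O(n)+f(m)$.

\section{Conclusions}\label{sec:concl}
We have solved Problem~\ref{prob}. Two reading heads and one counter locate all
occurrences of a pattern in linear time, which improves on the six heads of
Galil and Seiferas~\cite{GS83}. Without the counter, the optimal time is
$\Theta(mn)$ for $n\geq2m$.

The lower bound uses the fact that a matcher points at every occurrence. It does
not cover automata that only decide whether $x$ occurs in $y$, or that describe
the occurrences on a separate output tape. For the decision problem,
Theorem~\ref{thm:upper} gives linear time with three heads, and one head is not
enough because the language is not regular. We expect that two heads do not
suffice for linear time there either, but we have not proved this.

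\end{document}
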